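# A short proof of the vertical reflection coupling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Neel constructed a maximal coupling of sub-Riemannian Brownian motions started on a common vertical fibre of a Heisenberg group, of $\mathrm{SL}(2)$ or its universal cover, or of $\mathrm{SU}(2)$. We prove their theorem by one short argument for all these groups. It uses the symmetries of the group, the strong Markov property and positivity of the heat kernel. It needs no stochastic calculus and no conditioning on the hitting angle.

## 1. Introduction

Each group $M$ considered here has a basis $X_1,Y_1,\dots,X_n,Y_n,Z$ of left-invariant vector fields with

$$[X_j,Y_j]=\alpha_jZ,\qquad [Z,X_j]=\kappa Y_j,\qquad [Z,Y_j]=-\kappa X_j, \tag{1}$$

all other brackets being zero. The *vertical fibres* are the cosets $g\exp(\mathbb RZ)$. We write $\mathrm{SL}(2)$ for $\mathrm{SL}(2,\mathbb R)$.

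| $M$ | Constants | Fibres |
|---|---|---|
| Heisenberg groups | $\kappa=0$, $\ 0<\alpha_1\le\dots\le\alpha_n$ | lines |
| $\widetilde{\mathrm{SL}}(2)$ | $\kappa=-1$, $\ n=\alpha_1=1$ | lines |
| $\mathrm{SL}(2)$ | $\kappa=-1$, $\ n=\alpha_1=1$ | circles of period $4\pi$ |
| $\mathrm{SU}(2)$ | $\kappa=1$, $\ n=\alpha_1=1$ | circles of period $4\pi$ |

The fields $X_j,Y_j$ form an orthonormal horizontal frame. *Brownian motion* is the diffusion generated by $\frac12\Delta$, where $\Delta=\sum_j(X_j^2+Y_j^2)$. We put $d_{\rm TV}(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$.

**Theorem 1** (Luo–Neel [LN, Theorem 1]). *Let $q,\tilde q\in M$ lie on one fibre with vertical displacement $2a>0$. That is, $\tilde q=q\exp(\pm2aZ)$, with $a\le\pi$ if the fibres are circles. There are a smooth hypersurface $S$, an open set $S^+$ with boundary $S$, and isometries $(I_x)_{x\in S}$ of $M$ with the following properties. Let $B$ be a Brownian motion from $q$, and let $\sigma$ be its first hitting time of $S$.*

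*(i) The time $\sigma$ is almost surely finite, and its law depends only on $M$ and $a$.*

*(ii) The process*

$$\tilde B_t=\begin{cases}I_{B_\sigma}(B_t),&t\le\sigma,\\ B_t,&t>\sigma\end{cases}$$

*is a Brownian motion from $\tilde q$.*

*(iii) The two processes first meet at time $\sigma$. The coupling is maximal and satisfies the reflection principle: for all $t>0$,*

$$\mathbb P(\sigma>t)=d_{\rm TV}\big(\mathcal L(B_t),\mathcal L(\tilde B_t)\big)=1-2\,\mathbb P(B_t\in S^+).$$

### Previous results

When a single reflection fixes a separating hypersurface pointwise, the mirror coupling is maximal (Hsu–Sturm [HS], Kuwada [K]). The difficulty in Theorem 1 is that the isometry depends on the future of the path.

Banerjee, Gordina and Mariano [BGM] constructed a non-Markovian coupling with the optimal order of decay on the three-dimensional Heisenberg group. Bénéfice constructed related couplings on $\mathrm{SU}(2)$ and $\mathrm{SL}(2)$ [B1] and on free step-two Carnot groups [B2]; see also [ABBF]. These works do not establish maximality.

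The only proof of Theorem 1 that I know is the one in [LN]. It goes through the groups in turn, writing Brownian motion as a Riemannian Brownian motion on a base space together with its stochastic area.

### What is new

The coupling, and the insight that rotational symmetry makes it work, are due to Luo and Neel. The contribution here is a shorter proof, in which each part of the theorem rests on one elementary formula.

* **Finiteness of $\sigma$.** In [LN] this comes from representing each stochastic area as a time-changed Brownian motion with a divergent clock. We use the overlap bound (4) and a symmetry.
* **The law of $\tilde B$.** In [LN] one uses that points of the base are polar, conditions on the hitting angle, compares finite-dimensional distributions, and lifts back to $M$. This is done once for surfaces and again for $\mathbb R^{2n}$. We use one application of Fubini's theorem, (6), directly on $M$. The hitting angle need not even be defined.
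* **Maximality and the reflection principle.** In [LN] these rest on a further argument that the area evolves symmetrically after $\sigma$. We take expectations in the pathwise identity (7).

The devices themselves are classical: a Doeblin-type bound, averaging over a compact group, and the separating-set argument for mirror couplings [HS, K].

### Facts assumed

The proof uses two standard facts, valid for every left-invariant Hörmander sum of squares on a connected Lie group (see [H, VSC, DGS]). Let $dg$ be right Haar measure.

* **(F1)** Brownian motion is a continuous, non-explosive strong Markov process. A diffeomorphism preserving $\Delta$ maps Brownian motions to Brownian motions.
* **(F2)** For $t>0$, the law of $B_t$ has a smooth, strictly positive density with respect to $dg$.

## 2. The isometries and the hypersurface

For $w=(x_j+iy_j)_j\in\mathbb C^n$, write

$$(w,z)=\exp\Big(\sum_j (x_jX_j+y_jY_j)\Big)\exp(zZ),$$

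with $z$ taken modulo $4\pi$ if the fibres are circles. These are the usual cylindrical coordinates, and they are global except on $\mathrm{SU}(2)$. There we take $w=re^{i\theta}$ with $0\le r\le\pi$, and $(w,z)$ is the matrix with first row

$$\big(\cos(r/2)\,e^{iz/2},\ \sin(r/2)\,e^{i(\theta-z/2)}\big)\in\mathbb S^3.$$

**Symmetries.** Let $\mathbb T^n=\{v\in\mathbb C^n:|v_j|=1\text{ for all }j\}$ act on $\mathbb C^n$ coordinatewise. For $v\in\mathbb T^n$ and $s\in\mathbb R$, put

$$R_v(w,z)=(vw,z),\qquad J_v(w,z)=(v\bar w,-z),\qquad T_s(w,z)=(w,z+s).$$

All these maps are isometries of $M$ preserving $\Delta$. Indeed, read as linear maps of the Lie algebra, $R_v$ and $J_v$ preserve (1) and act orthogonally on the horizontal space. They therefore define isometric automorphisms of the simply connected groups. On $\mathrm{SL}(2)$ they are the conjugations by elements of $\mathrm O(2)$. Finally, $T_s(g)=g\exp(sZ)$ is conjugation by $\exp(-sZ)$, which is some $R_v$, followed by a left translation.

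After a left translation, followed by $J_1$ if necessary, we may assume that

$$q=(0,-a),\qquad \tilde q=(0,a).$$

We construct everything in this position, so the law of $\sigma$ depends only on $M$ and $a$.

**The hypersurface.** Define

$$h(w,z)=\begin{cases}z&\text{if the fibres are lines},\\ \sin(z/2)&\text{on }\mathrm{SL}(2),\\ \cos(|w|/2)\sin(z/2)&\text{on }\mathrm{SU}(2),\end{cases}$$

and set $S=\{h=0\}$ and $S^\pm=\{\pm h>0\}$. On $\mathrm{SU}(2)$, $h$ is a linear coordinate on $\mathbb S^3$. In every case $0$ is a regular value of $h$, so $S$ is a smooth hypersurface of Haar measure zero and $\partial S^+=S$. Moreover $q\in S^-$, and

$$R_vq=q,\qquad J_vq=\tilde q,\qquad h\circ R_v=h,\qquad h\circ J_v=-h. \tag{2}$$

**The isometries $I_x$.** Define $u(w)\in\mathbb T^n$ by $u(w)_j=w_j/\bar w_j$ if $w_j\neq0$, and $u(w)_j=1$ otherwise. Then $J_{u(w)}(w,z)=(w,-z)$.

Every $x\in S$ can be written as $(w,z)$ with $z=0$, or with $z\in\{0,2\pi\}$ if the fibres are circles. Set

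$$I_x=J_{u(w)},\qquad\text{so that}\qquad I_x(x)=x.$$

The only ambiguity in writing $x$ this way is $(w,0)=(-w,2\pi)$ for $|w|=\pi$ on $\mathrm{SU}(2)$. It is harmless because $u(-w)=u(w)$. The map $x\mapsto I_x$ is Borel.

We have $I_{R_vx}R_v=J_{u(vw)\bar v}$. The $j$th coordinate of $u(vw)\bar v$ is $u(w)_jv_j$ if $w_j\ne0$, and $\bar v_j$ if $w_j=0$. Rotation and conjugation both preserve the uniform measure on a circle. Hence, for each fixed $x\in S$,

$$I_{R_vx}R_v\ \text{ has the same law as }\ J_v\ \text{ when $v$ is uniform on }\mathbb T^n. \tag{3}$$

## 3. Proof of Theorem 1

### (i) The hitting time is finite

Let $A$ be a Borel set with $A\cap T_sA=\emptyset$ for some $s$. Let $p$ be the density at time $1$ of Brownian motion from the identity. For all $x,g\in M$, at least one of the points $xg$ and $x\,T_sg=T_s(xg)$ lies outside $A$. Since $T_s$ preserves $dg$,

$$\begin{aligned}2\,\mathbb P_x(B_1\notin A)&=\int\Big(\mathbf 1_{\{xg\notin A\}}\,p(g)+\mathbf 1_{\{xT_sg\notin A\}}\,p(T_sg)\Big)\,dg\\ &\ge\int\min\{p(g),p(T_sg)\}\,dg=:2\varepsilon_s .\end{aligned}\tag{4}$$

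By (F2), $\varepsilon_s>0$. The Markov property then gives, for every $x$,

$$\mathbb P_x(B_1,\dots,B_k\in A)\le(1-\varepsilon_s)^k. \tag{5}$$

So Brownian motion leaves $A$ almost surely.

If the fibres are circles, then $T_{2\pi}S^-=S^+$. Taking $A=S^-$ gives $\sigma<\infty$ almost surely.

If the fibres are lines, consider Brownian motion from any point $x=(w,-b)$ with $b>0$. By (5), with $s=2b$, it leaves the slab $\{-2b<z<0\}$. The symmetry $T_{-2b}J_{u(w)}$ fixes $x$, preserves the slab and exchanges its two faces. So the process exits through $S$ with probability $1/2$, and otherwise it exits at level $-2b$. Apply this with $b=a,2a,4a,\dots$ and use the strong Markov property. It follows that $\mathbb P(\sigma=\infty)\le2^{-k}$ for every $k$.

### (ii) The process $\tilde B$ is a Brownian motion

Let isometries act on paths pointwise, and let $\hat B=I_{B_\sigma}B$ be the image of the whole path. By (2), for each fixed $v$ the process $R_vB$ has the law of $B$, and it first hits $S$ at the point $R_vB_\sigma$. Hence $I_{R_vB_\sigma}R_vB$ has the law of $\hat B$.

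Now average over $v$ with the uniform probability measure $dv$. For every bounded Borel function $F$ on path space, Fubini's theorem gives

$$\mathbb E\,F(\hat B)=\mathbb E\int_{\mathbb T^n}F\big(I_{R_vB_\sigma}R_vB\big)\,dv=\mathbb E\int_{\mathbb T^n}F(J_vB)\,dv=\mathbb E_{\tilde q}\,F(B). \tag{6}$$

The middle equality is (3), applied with the path $B$ held fixed. The last holds because each $J_vB$ is a Brownian motion from $\tilde q$. Thus $\hat B$ is a Brownian motion from $\tilde q$.

Since $h(\hat B_t)=-h(B_t)$, the time $\sigma$ is also the first hitting time of $S$ by $\hat B$. Also $\hat B_\sigma=B_\sigma$, because $I_x$ fixes $x$.

The processes $\tilde B$ and $\hat B$ agree up to $\sigma$, and this common initial piece is a function of $(B_t)_{t\le\sigma}$. Their continuations are $B_{\sigma+\cdot}$ and $\hat B_{\sigma+\cdot}$. Given the initial piece, each continuation is a Brownian motion from its endpoint, by the strong Markov property of $B$ and of $\hat B$, each in its own filtration. So $\tilde B$ has the law of $\hat B$.

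### (iii) Maximality and the reflection principle

For $t<\sigma$ we have $B_t\in S^-$ and $\tilde B_t\in S^+$. For $t\ge\sigma$ we have $B_t=\tilde B_t$. So the processes first meet at $\sigma$, and

$$\mathbf 1_{\{\sigma>t\}}=\mathbf 1_{S^+}(\tilde B_t)-\mathbf 1_{S^+}(B_t). \tag{7}$$

Taking expectations,

$$\begin{aligned}\mathbb P(\sigma>t)&=\mathbb P(\tilde B_t\in S^+)-\mathbb P(B_t\in S^+)\\&\le d_{\rm TV}\big(\mathcal L(B_t),\mathcal L(\tilde B_t)\big)\le\mathbb P(B_t\ne\tilde B_t)=\mathbb P(\sigma>t).\end{aligned}$$

Equality holds throughout, which is maximality.

By (ii), $\tilde B_t$ has the law of $J_1B_t$, and by (F2), $\mathbb P(B_t\in S)=0$. Therefore

$$\mathbb P(\tilde B_t\in S^+)=\mathbb P(B_t\in S^-)=1-\mathbb P(B_t\in S^+).$$

Substituting this into the previous display gives $\mathbb P(\sigma>t)=1-2\,\mathbb P(B_t\in S^+)$. ∎

## 4. Supplement: the coupling rates

This section is not needed for Theorem 1. It recovers the tail bounds of [LN, Theorem 2], using known descriptions of the stochastic area.

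Part (a) below is proved as in [LN]. In (b), Jensen's inequality replaces the Green's function estimates of [LN] and gives explicit constants. Part (c) adds a linear factor $a$ to the bound in [LN], though it does not identify the optimal exponent.

**Proposition 2.** *In the setting of Theorem 1:*

*(a) On a Heisenberg group, $\mathbb P(\sigma>t)\le 2a/(\alpha_nt)$ for $t>0$.*

*(b) On $\widetilde{\mathrm{SL}}(2)$, $\mathbb P(\sigma>t)\le a\sqrt{2/(\pi t)}+4a/t$ for $t>0$.*

*(c) On $\mathrm{SL}(2)$ and $\mathrm{SU}(2)$, $\mathbb P(\sigma>t)\le Ca\,e^{-ct}$ for $t\ge1$, where $C,c>0$ do not depend on $a$.*

*Proof.* When the fibres are lines, let $\zeta_t$ be the $z$-coordinate of Brownian motion from the identity. Its law is symmetric, by $J_1$, so the reflection principle reads $\mathbb P(\sigma>t)=\mathbb P(|\zeta_t|\le a)$.

(a) Here $\zeta_t=\sum_j\alpha_jL^j_t$, where the $L^j_t$ are independent Lévy areas, each with density $t^{-1}\operatorname{sech}(\pi z/t)$ [L]. The density of $\alpha_nL^n_t$ is at most $1/(\alpha_nt)$, and convolution preserves this bound.

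(b) We use the following representation from [BW, §3.1], rescaled to our normalization. Let $r$ solve $dr_t=dW_t+\frac12\coth r_t\,dt$ with $r_0=0$, where $W$ is a real Brownian motion. Then $\zeta_t$ has the law of $\sqrt{A_t}\,N$, where $A_t=\int_0^t\tanh^2(r_s/2)\,ds$ and $N$ is a standard normal variable independent of $r$.

Since $\coth r\ge1/r$, the process $r$ dominates a two-dimensional Bessel process from $0$. Hence $\mathbb E[1/r_s]\le\sqrt{\pi/(2s)}$. Jensen's inequality for the time average, together with $\coth(r/2)\le1+2/r$, gives

$$\mathbb E\big[(A_t/t)^{-1/2}\big]\le\frac1t\int_0^t\mathbb E\coth(r_s/2)\,ds\le1+2\sqrt{2\pi/t}.$$

The claim now follows from $\mathbb P(|\zeta_t|\le a)\le a\sqrt{2/\pi}\;\mathbb E[A_t^{-1/2}]$.

(c) By (5) and the Markov property at time $1$,

$$\mathbb P(\sigma>t)\le\mathbb P(\sigma>1)\,(1-\varepsilon_{2\pi})^{\lfloor t\rfloor-1}.$$

By maximality, $\mathbb P(\sigma>1)$ is the total variation distance at time $1$, which equals $\frac12\int|p-p\circ T_{2a}|\,dg$. On $\mathrm{SU}(2)$ this is $O(a)$, because $p$ is smooth and the group is compact. On $\mathrm{SL}(2)$ it is $O(a)$ by (b), because the covering map sends Brownian motion to Brownian motion and does not increase total variation distance. ∎
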